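# Chaotic scattering off two oscillating 1D wells: a proof for all parameters and the arithmetic of its fractal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

Luna-Acosta, Orellana-Rivadeneyra, Mendoza-Galván and Jung found numerically that two square wells of oscillating depth scatter a classical particle chaotically. We prove this for all values of the parameters, and show that at low incoming energy the singularities of the scattering functions have Hausdorff dimension greater than 1/3. The kind of chaos depends on the arithmetic of one ratio of times, $\nu$. For almost every $\nu$ and a residual set of separations, the dimension equals 1 and there are infinitely many elliptic orbits. For badly approximable $\nu$ and weak driving, the scattering is uniformly hyperbolic, and the dimension falls short of 1 by an amount of order $1/\log\beta$, where $\beta$ is the rescaled separation. In the infinite chain every walk on the wells occurs, at any positive separation.

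PACS: 05.45.-a

## 1 Introduction

A square well with a moving bottom is among the simplest models of an electron in a driven heterostructure. Its classical motion reduces to an explicit map, so it is a natural place to ask exactly when scattering becomes chaotic and how large the set of singularities is.

Luna-Acosta, Orellana-Rivadeneyra, Mendoza-Galván and Jung [1] argued that one such well has no topological chaos. For two wells they inferred chaotic scattering from Poincaré plots and scattering functions at selected parameters, and for an infinite chain they observed a transition to chaos. Henseler, Dittrich and Richter [2] described the single well as pseudointegrable. Later work treated laterally driven barriers [3] and energy diffusion [4] by numerical and physical arguments. We know of no proof of chaos for the two wells, and of no result on the dimension of their singular set.

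For that dimension there is a general expectation. Lau, Finn and Ott [5] conjectured that in nonhyperbolic scattering the singular set has dimension 1, although its measure is zero. The closest rigorous results concern other systems. Gorodetski [6] obtained chaotic sets of full dimension for the standard map at generic large parameters. Gorodetski and Kaloshin [7] did so for three-body problems, at generic parameters in certain open sets; see also [8].

Here we prove three results for the two wells. There is chaotic scattering at all parameters (Theorem 1). Under an explicit arithmetic condition, homoclinic tangencies are dense along the *whole* axis of separations, and the singular set generically has dimension 1 (Theorem 2). The condition holds for almost every frequency, and for the wells whose scattering functions are plotted in [1]. It cannot be omitted: for badly approximable frequencies and weak driving the dimension is less than 1, and we find the exact order of the deficit (Theorem 3).

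Several of our tools are borrowed. Coding orbits by long flight times goes back to Alekseev and Moser [9], and our contraction argument follows the anti-integrable method [10]. The step from tangencies to large dimension uses the theorem of [6], as in [7]. The covering argument is modelled on one-step expansion estimates for billiards [11].

Section 2 sets up the map of one well and studies it at the threshold energy. Section 3 contains the results on two wells, Section 4 treats the chain, and Section 5 concludes.

## 2 A single oscillating well

A particle of unit mass sees the potential $D\cos\omega t$ inside a well of width $a$ and $V_0$ outside, with $0<D\le V_0$. Several wells, when present, are a distance $b$ apart and oscillate in phase. The parameters of [1] are $\eta_1=D/V_0$, $\eta_2=\omega a/\sqrt{2V_0}$ and $\eta_3=\omega b/\sqrt{2V_0}$. We write
$$\eta=\eta_1,\qquad \alpha=\eta_2,\qquad \beta=\eta_3/\sqrt{\eta_1},\qquad v=(E-V_0)/D .$$
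Below, $c$ and $C$ are positive constants, $f\asymp g$ means $cg\le f\le Cg$, and $\dim$ is Hausdorff dimension.

A particle that enters at phase $\phi=\omega t$ with energy $v>0$ keeps its kinetic energy while inside. Each traversal advances the phase by
$$\Delta(\phi,v)=\alpha\,[1+\eta(v-\cos\phi)]^{-1/2}. \tag{1}$$
After $j$ traversals the state is $W_j(\phi,v)=(\phi_j,v_j)$, where
$$\phi_j=\phi+j\Delta,\qquad v_j=v+\cos\phi_j-\cos\phi=v-2\sin\!\big(\phi+\tfrac{j\Delta}{2}\big)\sin\tfrac{j\Delta}{2}. \tag{2}$$
The particle leaves at the first $m$ with $v_m>0$. It is transmitted if $m$ is odd and reflected if $m$ is even. We discard the null set of trajectories that hit an edge with energy exactly zero.

In the coordinates $(\phi,\,v-\cos\phi)$ the map $W_j$ is a shear. It is therefore an analytic area-preserving diffeomorphism wherever (1) is defined, which includes $v=0$ except at $\eta=1$, $\phi=0$. The reflection $\phi\mapsto-\phi$ conjugates $W_j$ to its inverse.

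By Dirichlet's theorem, some $j\le 1+2\pi/v$ has $\operatorname{dist}(j\Delta,2\pi\mathbb Z)<v$, and then $v_j>0$. Thus one well traps no incoming particle, in agreement with [1, 2].

Put $\tau(\theta)=\Delta(\theta,0)$. For $\eta<1$,
$$\tau(\theta)=2\pi\nu-\kappa\theta^2+O(\theta^4),\qquad \nu=\frac{\alpha}{2\pi\sqrt{1-\eta}},\qquad \kappa=\frac{\alpha\eta}{4(1-\eta)^{3/2}} . \tag{3}$$
The number $\nu$ is the crossing time, in periods of the drive, of a threshold particle that enters when the well is shallowest. Let
$$v_*=\sup_\phi v_1(\phi,0).$$

**Lemma 1.** *Let $0<\eta\le1$ and $\alpha>0$.*

*(i) There are a phase $\phi_*$ and an even $m$ such that $v_j(\phi_*,0)<0$ for $1\le j<m$, and $v_m(\cdot,0)$ changes sign at $\phi_*$.*

*(ii) The function $v_1(\cdot,0)$ takes both signs, so $v_*>0$. For $0<v<v_*$, the function $v_1(\cdot,v)$ has a zero and is positive at $\pi$.*

*Proof.* (i) At a solution of $\phi+\tau(\phi)\equiv\pi \pmod{2\pi}$ we have $v_1=-1-\cos\phi$, $v_2=0$ and $\sin\tau=\sin\phi$.

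If $\eta=1$, then $\phi+\tau(\phi)$ increases to infinity on $(-\pi,0)$. A solution in this interval works with $m=2$.

If $\eta<1$ and $\tau(\pi)\notin2\pi\mathbb Z$, then $\phi+\tau(\phi)$ has degree one and crosses $\pi$ at some $\phi_*\not\equiv\pi$. For $\phi_*\not\equiv0$, Eq. (2) shows that $v_2$ changes sign there. For $\phi_*\equiv0$, Eqs. (2) and (3) give $v_2=2\kappa\phi^3+O(\phi^4)$, which also changes sign.

Finally let $\tau(\pi)\in2\pi\mathbb Z$, and put $\delta(\phi)=\tau(\phi)-\tau(\pi)\sim c(\pi-\phi)^2$. For a large integer $l$, the equation $\phi+l\delta(\phi)=\pi$ has a simple root with $\pi-\phi_*\sim1/(cl)$. The phases $\phi_*+j\delta$ with $0<j<2l$ lie in $(\phi_*,2\pi-\phi_*)$, so $v_j<0$. By (2), $v_{2l}$ has a simple zero at $\phi_*$.

(ii) Part (i) gives a negative value of $v_1$. Also $v_1(\pi,0)=1-\cos\tau(\pi)$. If this vanishes, then $v_1=\cos(\phi+\delta)-\cos\phi>0$ just to the right of $\pi$. Hence $v_1(\cdot,0)$ takes every value $v\in(0,v_*)$, and reversibility gives a zero of $v_1(\cdot,v)$. Lastly, $v_1(\pi,v)\ge v$. ∎

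## 3 Two oscillating wells

The flight between the wells is
$$G(\phi,v)=(\phi+\beta/\sqrt v,\;v).$$
By mirror symmetry, $(\phi,v)$ describes the arrival at either well. The motion between the wells is thus the area-preserving map $T=G\circ W_m$, defined where $m=m(\phi,v)$ is even.

Let $S(v)$ be the set of phases for which a particle coming from outside with energy $v$ bounces between the wells forever. The number of collisions is unbounded near each point of $S(v)$.

For almost every $v$, the set $S(v)$ has Lebesgue measure zero. Indeed, consider the states in which these particles first reach the second well. The iterates of this set under $T$ are disjoint and have equal areas. They all lie in the strip $v<2$, outside which there is no reflection, so that area is zero.

**Lemma 2.** *Let $(\psi(\xi),w(\xi))$ be analytic at $\xi=0$, with $w(0)=0$ and $w>0$ for small $\xi>0$. For all large $n$, the image of this arc under $G$, shifted by $-2\pi n$, contains a graph $v=\gamma_n(\phi)$, $|\phi|\le2\pi$, with $\gamma_n\asymp n^{-2}$ and $\gamma_n'=O(n^{-3})$.*

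*Proof.* We have $w'/w^{3/2}\to\infty$ as $\xi\to0^+$. So the phase $\psi+\beta/\sqrt w$ tends monotonically to infinity, and the slope of the image is $-(2/\beta)w^{3/2}(1+o(1))$. ∎

**Theorem 1.** *For all $0<\eta\le1$, $\alpha>0$ and $\beta>0$, the map $T$ has hyperbolic horseshoes of arbitrarily large topological entropy, and*
$$\dim S(v)>1/3\qquad\text{for every } 0<v<v_* .$$

*Proof. A transverse passage at threshold.* We first find a map $H$, made of one or two reflections, with $H(\bar\phi,0)=(\bar\phi',0)$ and such that the exit energy has nonzero $\phi$-derivative at $(\bar\phi,0)$.

If the zero in Lemma 1(i) is simple, take $H=W_m$. Otherwise it has odd order $k\ge3$. Since $W_m$ is a diffeomorphism, with $\xi=\phi-\phi_*$ we have
$$v_m=c_1\xi^k(1+O(\xi))+c_2v\,(1+O(|\xi|+|v|)),\qquad c_1c_2\ne0 .$$
Apply Lemma 2 to the $W_m$-image of the side of the line $v=0$ on which $v_m>0$. Along $\gamma_n$, the function $v_m$ vanishes at a point with $|\xi|\asymp n^{-2/k}$. Its derivative along $\gamma_n$ at that point is
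$$kc_1\xi^{k-1}(1+o(1))+O(n^{-2})\neq0 .$$
Fix a large $n$ and take $H=W_m\circ G\circ W_m$.

In both cases $H$ is locally analytic in $(\phi,v,\beta)$. It gives the true motion whenever the entry and exit energies are positive.

*The horseshoe.* For $|v|,|v'|\le r$, with $r$ small, there is a unique entry phase $A(v,v')$ near $\bar\phi$ for which $H$ takes energy $v$ to $v'$. Let $B(v,v')$ be the exit phase. Shrink $r$ so that $A$ and $B$ each vary by less than 1. Positive energies $(u_i)$ form an orbit of $F=G\circ H$ exactly when, for some integers $n_i$,
$$u_i=\beta^2\big[\,2\pi n_i+A(u_i,u_{i+1})-B(u_{i-1},u_i)\,\big]^{-2}. \tag{4}$$

Let all $n_i\ge N=\lceil N_0(1+\beta)\rceil$. Here $N_0$ is large and depends only on $r$, on bounds for $H$ and its derivatives, and on the transversality. The right side of (4) then maps $[-r,r]^{\mathbb Z}$ into itself, with Lipschitz constant $O(\beta^2/N^3)<1/10$ in the supremum norm. So each sequence $(n_i)$ gives exactly one orbit, which depends continuously on the sequence. Different values of $n_i$ give flight times $\beta/\sqrt{u_i}$ that differ by more than $2\pi-2$. Restricting to $N\le n_i\le M$, we obtain a compact set on which $F$ is conjugate to the full shift on $M-N+1$ symbols.

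A vector in a thin horizontal cone is sent by $H$ to one with $|\delta v'|\ge c|\delta\phi|$ and $|\delta\phi'|\le C|\delta\phi|$. The shear of $G$ is of order $n_i^3/\beta^2\gg1$. Hence $F$ expands the cone and maps it strictly into itself. As $F$ preserves area, the set is hyperbolic. Since $M$ is arbitrary and $F$ is $T$ or $T^2$, the first assertion follows.

The same contraction solves (4) for $i\ge1$ when $u_0=v\in[-r,r]$ is prescribed. For each sequence $(n_i)_{i\ge1}$ this gives a curve $\phi=A(v,u_1(v))$ of uniformly bounded slope. Its points with $v>0$ are reflected forever. We can likewise solve (4) for $i\le0$ with $u_1$ prescribed.

In particular, let $P$ be the saddle with all $n_i=N$. Then
$$W^s(P)\supset\{\phi=s(v)\},\qquad W^u(P)\supset\{\phi\equiv\sigma(v)+\beta/\sqrt v\},\qquad 0<v\le r. \tag{5}$$
By the implicit function theorem, $s$ and $\sigma$ are analytic in $(v,\beta)$ up to and including $v=0$.

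*The dimension.* Let $0<v<v_*$. By Lemma 1(ii), there is an arc of directly transmitted phases along which the exit energy tends to zero. By Lemma 2, these particles reach the second well on almost horizontal graphs. Fix one graph that is low and flat enough. Each of the stable curves above meets it once, transversally. The incoming phase is a regular analytic parameter on the graph, so we may measure dimension there.

Use the symbols $N,\dots,M$. One step of $F$ multiplies the distance between two points with the same next symbol $n$ by at most $L_n=Cn^3/\beta^2$. If two sequences first differ at place $j$, their energies $u_j$ differ by at least a constant $c_M>0$. Their starting points are therefore at distance at least
$$c\,c_M\prod_{i<j}L_{n_i}^{-1}.$$

Define $d$ by $\sum_{n=N}^M L_n^{-d}=1$, and choose the symbols independently with probabilities $L_n^{-d}$. Consider the longest common initial word of the points in a set of diameter $\rho$. The distance bound shows that the set has measure $O(\rho^d)$. By the mass distribution principle, $\dim S(v)\ge d$. Since $\sum_n L_n^{-1/3}=\infty$, we have $d>1/3$ for large $M$. ∎

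If $H$ does not depend on $\beta$, the choice $M=2N$ gives more than $\beta$ symbols, each with $L_n\le C\beta$. For large $\beta$ the same proof then yields
$$\dim S(v)\ge1-C/\log\beta . \tag{6}$$

Whether the dimension reaches 1 depends on resonances between the crossing time and the drive. For $\eta<1$, consider the following condition.

**(A)** *For some $c_0<\pi\kappa/2$, there are infinitely many reduced fractions $p/m$ with $m$ even and $0<\nu-p/m\le c_0/m^2$.*

**Lemma 3.** *Condition (A) holds if $\nu$ is irrational and $\kappa>12/\pi$. For every $\eta<1$, it holds for almost every $\alpha$.*

*Proof.* Let $p/q<\nu<p'/q'$ be consecutive convergents with $q<q'$. The errors $e=q\nu-p$ and $e'=p'-q'\nu$ satisfy $0<e'<e<1/q'$. The fractions
$$\frac pq,\qquad \frac{p+p'}{q+q'},\qquad \frac{2p+p'}{2q+q'}$$
are reduced and have positive errors $e$, $e-e'$ and $2e-e'$. One of them has an even denominator $m<3q'$, and it lies less than $6/m^2$ below $\nu$. This proves the first claim.

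For the second we use Cassels' lemma [12]. Let $I_k$ be intervals whose lengths tend to zero, and let $U_k\subset I_k$ be measurable sets filling a fixed positive proportion of $I_k$. Then almost every point of $\limsup I_k$ lies in $\limsup U_k$. So for almost every $\nu$, the constant 6 can be replaced by any positive constant. ∎

The scattering functions in Figs. 10 and 11 of [1] have $\eta=0.5$ and $\alpha=16.45$. There $\nu=16.45\sqrt2/(2\pi)$ is irrational and $\kappa\approx5.8>12/\pi$, so (A) holds.

**Theorem 2.** *Suppose that $\eta<1$ and (A) holds, or that $\eta=1$ and $\alpha$ is arbitrary. Then the values of $\beta$ at which $T$ has a quadratic homoclinic tangency, unfolding at nonzero speed, are dense in $(0,\infty)$.*

*For a residual set of $\beta\in(0,\infty)$, the map $T$ has hyperbolic sets of dimension arbitrarily close to 2 and infinitely many elliptic periodic orbits, and*
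$$\dim S(v)=1\qquad\text{for every }0<v<v_* .$$

We use two known facts. Let a smooth family of area-preserving maps be defined near a saddle fixed point $P$ and a homoclinic orbit. Suppose that this orbit is a quadratic tangency at $\beta_1$ and unfolds at nonzero speed.

- **(F1)** For every $\delta>0$, there is an open set of parameters accumulating at $\beta_1$ for which the map has a hyperbolic basic set that contains $P$ and has dimension greater than $2-\delta$ ([6]; see [7] for the local form).
- **(F2)** There are intervals of parameters accumulating at $\beta_1$ for which the map has an elliptic periodic orbit, with periods tending to infinity [13].

*Proof of Theorem 2.* Fix $\beta_0>0$, and take $P,s,\sigma$ from (5) for $\beta$ near $\beta_0$. We follow an arc of $W^u(P)$ through one reflection $(\phi,v)\mapsto(\phi',v')$ and one flight. It lands on $W^s(P)$ wherever
$$\Psi=\phi'+\beta/\sqrt{v'}-s(v')\in2\pi\mathbb Z . \tag{7}$$
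We may subtract a constant in $2\pi\mathbb Z$ from $\Psi$.

We shall construct arcs, parametrized by $x$, and numbers $L\to\infty$, such that $\Psi/L$ converges in $C^3$, on a fixed neighbourhood of a point $(x_1,\beta_0)$, to a function $\Psi_\infty$ with
$$\partial_x\Psi_\infty=0,\qquad \partial_x^2\Psi_\infty\ne0,\qquad \partial_\beta\Psi_\infty\ne0\qquad\text{at }(x_1,\beta_0). \tag{8}$$
Then $\Psi(\cdot,\beta)$ has a nondegenerate critical point for all $\beta$ in a fixed interval around $\beta_0$. Its critical value moves at a speed of order $L$, so it crosses $2\pi\mathbb Z$ within $O(1/L)$ of $\beta_0$. At the crossing we have the required tangency.

*The case $\eta<1$.* For each fraction in (A) with $m$ large, define $\theta>0$ by $\tau(\theta)=2\pi p/m$. By (3), $\theta\le\pi/m$. Rescale by putting
$$\phi=\theta x,\qquad v=\tfrac12\theta^2w,\qquad y=w+x^2-1,\qquad \lambda=\kappa m\theta\in(0,\pi\kappa].$$
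Then $v-\cos\phi+\cos\theta=\frac12\theta^2(y+O(\theta^2))$, and (1) gives
$$\Delta=2\pi p/m-\kappa\theta^2\,(y+O(\theta^2)).$$
After subtracting $2\pi p$ from the phase, $W_m$ becomes
$$x'=x-\lambda\,(y+O(\theta^2)),\qquad w'=w+\lambda\,\big(y(2x-\lambda y)+O(\theta^2)\big). \tag{9}$$
The errors are uniform in $C^3$ on bounded sets.

On a small neighbourhood $U$ of $(x,w)=(0,1)$, independent of $m$, this is the true motion. Indeed, $p/m$ is reduced, so for $0<j<m$,
$$\operatorname{dist}(\phi_j,2\pi\mathbb Z)\ge 2\pi/m-\theta\,(|x|+\lambda|y|+o(1))\ge3\theta/2 .$$
An exit would require this distance to be less than $\theta\sqrt{1+y+o(1)}$. Also $w'>0$ on $U$. So the particle leaves after exactly $m$ traversals and is reflected.

Pass to a subsequence along which $\lambda$ converges, possibly to zero. By (9), the functions
$$h_m=\lambda^{-1}\big(\sqrt{w/w'}-1\big)$$
converge in $C^3(U)$ to an analytic function $h$. Give $x$ weight 1 and $z=w-1$ weight 2. Whatever the limit of $\lambda$,
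$$h=-xz-x^3+(\text{terms of weight}\ge4).$$
Thus $h_x=0$ on a curve $z=-3x^2+O(x^3)$. On that curve,
$$h_{xx}=-6x+O(x^2),\qquad h_w=-x+O(x^2).$$
Choose a point $(x_1,w_1)\in U$ on it with $x_1\neq0$ small.

By (5), $W^u(P)$ contains the arcs $\beta/\sqrt v=2\pi n+\phi-\sigma(v)$. Choose $n=n(m)$ so that $\sqrt2\,\pi n\theta\to\ell=\beta_0/\sqrt{w_1}$. In the new variables these arcs are
$$\beta/\sqrt w=\sqrt2\,\pi n\theta+\tfrac{\theta}{\sqrt2}\big(\theta x-\sigma(\tfrac12\theta^2w)\big).$$
So they are graphs $w(x,\beta)$ that converge in $C^3$ to $\beta^2/\ell^2$. Subtracting the equation of the arc from (7) gives
$$\Psi-2\pi n=\sqrt2\,\kappa m\,\frac{\beta}{\sqrt w}\,h_m(x,w)+\big[\phi+\phi'-\sigma(v)-s(v')\big].$$
The bracket is bounded in $C^3$. With $L=\sqrt2\,\kappa m$, the limit is
$$\Psi_\infty=\ell\,h(x,\beta^2/\ell^2),$$
which satisfies (8).

*The case $\eta=1$.* Start on the line $v=0$. The equation $\phi+2\tau(\phi)=2\pi(2k+1)$ has solutions $\phi=-\theta$ with $\theta\to0^+$ as $k\to\infty$. Parametrize an arc near such a solution by $\phi_2=2\pi(2k+1)+\theta x$, with $|x|\le\frac12$.

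Since $d\phi_2/d\phi\asymp\theta^{-2}$, we have $\phi=-\theta+O(\theta^3)$ in $C^3$. Hence $v_1\to-2$ and $v_2=\frac12\theta^2(1-x^2+O(\theta^2))$. With $L=1/\theta$, the limit is
$$\Psi_\infty=\sqrt2\,\beta\,(1-x^2)^{-1/2},$$
which satisfies (8) at $x_1=0$.

The arcs $v=\beta^2(2\pi n+\phi-\sigma(v))^{-2}$ of $W^u(P)$ tend to the line $v=0$ in $C^3$, jointly in $\phi$ and $\beta$. For each $k$ we can therefore replace the line by one of these arcs without changing the limit.

*The generic statement.* Tangencies are now dense, since $\beta_0$ was arbitrary. Apply (F1) and (F2) to each of them. If $H$ consists of two reflections, apply them to the induced map that counts each passage through $H$ as one step, so that $P$ is a fixed point.

For every $k$ we obtain an open dense set of $\beta$ on which there are both an elliptic orbit of period greater than $k$ and a basic set $\Lambda$ with $\dim\Lambda>2-1/k$. The set $\Lambda$ contains a saddle $P$ as in (5). The intersection of these parameter sets is residual.

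On a surface, $\dim\Lambda$ is the sum of the dimensions of the stable and unstable slices of $\Lambda$, and the stable holonomy is Lipschitz [14]. So $\Lambda\cap W^u_{\rm loc}(P)$ has dimension greater than $1-1/k$.

For every $0<v<v_*$, the incoming graph from the proof of Theorem 1 crosses $W^s(P)$ transversally. By the inclination lemma, an iterate of a subarc is $C^1$-close to $W^u_{\rm loc}(P)$. It therefore meets the stable leaves of $\Lambda$ in a set of dimension greater than $1-1/k$. These points are trapped, so $\dim S(v)>1-1/k$ for all $k$. ∎

We now show that an arithmetic hypothesis is needed. Recall that $\nu$ is *badly approximable* if $\inf_{j\ge1}j\operatorname{dist}(j\nu,\mathbb Z)>0$; an example is $\sqrt2$.

**Theorem 3.** *Fix a badly approximable $\nu>0$ and an energy $0<v_0<2|\sin\pi\nu|$. There are positive constants $\eta_0,\beta_0,c,C$ with the following property. Let $\eta\le\eta_0$, $\alpha=2\pi\nu\sqrt{1-\eta}$ and $\beta\ge\beta_0$. Then $T$ has a strictly invariant cone field, expanded by a factor of at least $c\beta$. In particular, all its periodic orbits are saddles. Moreover,*
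$$1-\frac{C}{\log\beta}\le\dim S(v_0)\le1-\frac{c}{\log\beta}.$$

For a fixed separation $\eta_3$, the condition on $\beta=\eta_3/\sqrt\eta$ holds automatically once $\eta$ is small.

*Proof.* Write $\tau_0=2\pi\nu$. As $\eta\to0$, Lemma 1 gives a simple zero with $m=2$ at $\phi_*=\pi-\tau_0+O(\eta)$. The derivative there tends to $2\sin\tau_0\ne0$, and $v_*\to2|\sin\pi\nu|$. So $H=W_2$ has uniform bounds, and (6) is the lower estimate. It remains to construct the cones and prove the upper estimate.

*Absence of folds.* Consider a state with $m\ge2$, and define $\theta\in(0,\pi)$ by $\cos\theta=\cos\phi-v$. Then $v_j=\cos\phi_j-\cos\theta$. So $m$ is the first return time of $\phi$ to $(-\theta,\theta)$ under rotation by $\Delta=\tau_0+O(\eta\theta^2)$. Also $v,v_m\le\theta^2/2$.

Since $\nu$ is badly approximable, the points $j\tau_0$ with $1\le j\le C/\theta$ come within $\theta/2$ of every point of the circle. They also stay at distance at least $c\theta$ from 0. Replacing $\tau_0$ by $\Delta$ moves them by $O(\eta\theta)$. Hence
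$$m\le C/\theta,\qquad \operatorname{dist}(m\Delta,2\pi\mathbb Z)\ge c\theta . \tag{10}$$

Represent $\phi$ and $\phi'\equiv\phi_m$ in $(-\theta,\theta)$, and represent $\Delta$ in $(0,2\pi)$. Neither $\phi_1$ nor $\phi_{m-1}$ is an exit. So both $\phi+\Delta$ and $\phi'-\Delta+2\pi$ lie in $(\theta,2\pi-\theta)$, and adding gives $|\phi+\phi'|<2\pi-2\theta$. We also have $|\phi+\phi'|+|\phi-\phi'|<2\theta$. Together these give
$$|\phi+\phi'|<\min\big(2\theta,\;\pi-\tfrac12|\phi-\phi'|\big).$$
With (10), this implies $\cos\frac{\phi+\phi'}2\ge c$ and $|\sin\frac{\phi-\phi'}2|\ge c\theta$. Therefore
$$|\sin\phi-\sin\phi_m|\asymp\theta . \tag{11}$$

*The cones.* Let $t=\beta/\sqrt v$, and consider the cone $|dt/d\phi|\le2$. In it, $dv/d\phi=O(\theta^3/\beta)$. From (1), $\Delta_\phi=O(\eta\theta)$ and $\Delta_v=O(\eta)$. Using (10), along a vector in the cone we get
$$\frac{d\phi_m}{d\phi}=1+O(\eta),\qquad \frac{dv_m}{d\phi}=\sin\phi-\sin\phi_m+O\big(\theta(\eta+1/\beta)\big). \tag{12}$$
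The next flight time is $t'=\beta/\sqrt{v_m}\ge c\beta/\theta$, and the next arrival phase is $\phi''=\phi_m+t'$. By (11) and (12),
$$\Big|\frac{d\phi''}{d\phi}\Big|\asymp\frac{\theta\,t'^3}{\beta^2}\ge\frac{c\beta}{\theta^2},\qquad \frac{dt'}{d\phi''}=1+O(1/\beta). \tag{13}$$
This proves the assertion about cones.

*Pieces.* Call a $C^1$ graph over $[-\pi,\pi]$ *admissible* if it is tangent to the cones. Fix such a graph and a small $\varepsilon>0$.

For a reflected point $z$ of the graph, let $J_z$ be the interval of radius $\varepsilon\theta$ around its phase. Reflection requires $\cos(\phi+\Delta)<\cos\phi$. So these phases lie within $O(\eta)$ of the half circle
$$\Gamma=\{\phi:\cos(\phi+\tau_0)\le\cos\phi\}.$$
As $\pi\notin\Gamma$, we have $J_z\subset(-\pi,\pi)$ for small $\varepsilon$ and $\eta$.

On $J_z$ use formula (2) with the fixed index $m=m(z)$, whether or not it remains the true index. Estimates (11) and (12) persist there, and so does (13) wherever $v_m>0$. In particular, $v_m$ is monotone on $J_z$.

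Let the *piece* $I$ be the interval around $z$ on which $\phi''$ runs over one interval $[-\pi,\pi]+2\pi n$. By (13) it exists and has length $O(\theta^2/\beta)$. On it $t'$ varies by $O(1)$, so $v_m>0$ throughout. Its image is again admissible, and
$$|I|\asymp\frac{\beta^2}{\theta n^3},\qquad n\ge\frac{c\beta}{\theta}.$$
On $I$, the derivative $d\phi''/d\phi$ is constant up to a factor $1+O(\varepsilon+\eta+1/\beta)$. Therefore
$$\rho(I):=\max_I|d\phi''/d\phi|^{-1}\le\big(1+O(\varepsilon+\eta+1/\beta)\big)\frac{|I|}{2\pi}. \tag{14}$$
Fix $\varepsilon$ so small that this factor is below $1.1$ for small $\eta$ and large $\beta$. Two pieces with the same $m$ either coincide or have disjoint interiors.

*Two sums.* Group the pieces by the dyadic scale of $\theta$. At one scale, every index satisfies $m\le C/\theta$ and $\operatorname{dist}(m\tau_0,2\pi\mathbb Z)\le C\theta$. Distinct indices therefore differ by at least $c/\theta$, so there are boundedly many of them.

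For each index, the pieces of that scale lie in $|\phi|\le C\theta$. They are covered, together with their $c\theta$-neighbourhoods, by boundedly many intervals $J_z$. Each $n$ thus occurs boundedly often at each scale, and
$$\sum_I\rho(I)^{3/4}\le C\sum_{\theta\ \rm dyadic}\ \sum_{n\ge c\beta/\theta}\Big(\frac{\beta^2}{\theta n^3}\Big)^{3/4}\le C\sum_{\theta\ \rm dyadic}\beta^{1/4}\theta^{1/2}\le C\beta^{1/4}. \tag{15}$$

Call a piece *bad* if it overlaps a piece with a smaller index $m$. Overlapping pieces have comparable scales, because $1-\cos\theta=1-\cos\phi+v$ changes little in relative terms along a piece.

A bad piece contains a zero of $v_m$. Indeed, $v_m>0$ on the other piece, while $v_m<0$ at the point that generated the bad piece. This zero lies in one of the covering intervals $J_z$ for the index $m$, on which $v_m$ is monotone. So each scale has boundedly many bad pieces, and their total length over all scales is $O(1/\beta)$.

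The remaining pieces have disjoint interiors and lie within $O(\eta+1/\beta)$ of $\Gamma$. Hence $\sum_I|I|\le\pi+O(\eta+1/\beta)$, and (14) gives
$$\sum_I\rho(I)\le2/3 . \tag{16}$$

Take $\mu=c/\log\beta$ with $c$ small, and put $d=1-\mu/4$. By Hölder's inequality, (15) and (16),
$$\sum_I\rho(I)^{d}\le(2/3)^{1-\mu}\,(C\beta^{1/4})^{\mu}\le3/4 .$$
This bound is uniform over admissible graphs. Iterating it, we cover the points of a graph that are reflected $k$ times by intervals whose lengths, raised to the power $d$, sum to at most $(2\pi)^d(3/4)^k$. So the trapped points of any admissible graph have dimension at most $d$.

*The incoming line.* The line $v=v_0$ is admissible. The construction of pieces used only $m\ge2$, so it also covers the phases transmitted with odd $m\ge3$.

For $m=1$ we have, in $C^1$,
$$v_1=v_0-2\sin(\phi+\tau_0/2)\sin(\tau_0/2)+O(\eta).$$
Reflection at the second well requires $0<v_1<2|\sin\pi\nu|+O(\eta)$. Since $0<v_0<2|\sin\pi\nu|$, this keeps $\phi$ away from both extrema of $v_1$. So $|dv_1/d\phi|\ge c$, and pieces can be constructed in the same way.

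Thus $S(v_0)$ is covered by countably many intervals that map diffeomorphically onto admissible graphs. Hence $\dim S(v_0)\le d$. ∎

## 4 Oscillating chain

In the periodic chain, $T=G\circ W_m$ is defined for both parities of $m$. An odd $m$ preserves the direction of motion and an even $m$ reverses it. All the invariant sets of Section 3 are also invariant sets of the chain, so chaos has no threshold in the separation. The same is true of random motion in space.

**Theorem 4.** *For all $0<\eta\le1$, $\alpha>0$ and $\beta>0$, every bi-infinite nearest-neighbour walk on the wells is followed by some orbit. These orbits can be taken in one compact invariant set of $T$. That set carries an invariant probability measure under which the well number performs a simple symmetric random walk.*

*Proof.* Lemma 1 provides a sign change $\phi_+$ of $v_1(\cdot,0)$, and a sign change $\phi_-=\phi_*$ of $v_m(\cdot,0)$ with $m$ even. Put $m_+=1$ and $m_-=m$.

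Choose $r$ and then $\varepsilon$ small, and set $Q_\pm=[\phi_\pm-r,\phi_\pm+r]\times[0,\varepsilon]$. We can arrange that $v_j<0$ on $Q_-$ for $1\le j<m$. We can also arrange that $v_{m_\pm}$ is negative on one vertical side of $Q_\pm$ and greater than $\varepsilon$ on the other.

Take $\varepsilon_0>0$ so small that $\beta(\varepsilon_0^{-1/2}-\varepsilon^{-1/2})$ exceeds the oscillation of $\phi_{m_\pm}$ on $Q_\pm$ by more than $4\pi$. Let $K_\pm\subset Q_\pm$ be the compact set on which both $v$ and $v_{m_\pm}$ lie in $[\varepsilon_0,\varepsilon]$. Particles in $K_+$ are transmitted, and particles in $K_-$ are reflected.

Consider a path that crosses $Q_\pm$ from side to side at heights in $[\varepsilon_0,\varepsilon]$. It has a subpath in $K_\pm$ on which $v_{m_\pm}$ runs from $\varepsilon_0$ to $\varepsilon$. The image of this subpath under $T$ winds at least twice around the cylinder, at heights in $[\varepsilon_0,\varepsilon]$. It therefore crosses both $Q_+$ and $Q_-$.

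By induction, every finite word of transmissions and reflections occurs. By compactness, so does every bi-infinite word. The orbits that stay in $K_+\cup K_-$ thus form a compact set that factors continuously onto the full shift on two symbols. The fair Bernoulli measure lifts through this factor map to an invariant measure, and independent fair reversals give a simple symmetric random walk. ∎

## 5 Conclusions

Two oscillating wells scatter chaotically at all parameters, which proves and extends the numerical finding of [1]. Slow flights between the wells supply the stretching. The folds that destroy hyperbolicity come from resonances $\nu\approx p/m$, with $m$ even, near the instant at which the wells are shallowest.

For almost every frequency these resonances accumulate at the threshold energy, and tangencies are dense in the separation. For generic separations the singular set then has dimension 1 at all low energies, and measure zero at almost all of them, as the conjecture of [5] predicts. For badly approximable $\nu$ and weak driving the folds are absent, and the dimension deficit is of order $1/\log\beta$. The type of scattering can therefore depend on the arithmetic of the driving frequency.

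Some questions remain open. Genericity in Theorem 2 is in the sense of Baire, so we do not decide whether the dimension is 1 for almost every separation, or for a prescribed one such as $\eta_3=5$. Theorems 2 and 3 do not cover all frequencies; for instance, rational $\nu$ is covered only by Theorem 1. In the chain, the random walk is established for a particular invariant measure, and diffusion of Lebesgue-typical orbits is not proved.
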